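\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}

\begin{document}
\title[Principal eigenvalues of periodic advective systems]{A short proof of the principal eigenvalue theorem for time-periodic nonlocal advective cooperative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu, Fang, Li and Ni proved that a time-periodic nonlocal cooperative system with advection on a bounded interval has a unique principal eigenvalue, given by three variational formulas. We give a short proof under the same hypotheses. The eigenvalue and the eigenfunction come together from one application of Schauder's theorem. Uniqueness and the variational formulas follow by comparing the dispersal integrals of two test functions, which stay positive at the inflow boundary. The proof needs no initial value problem, Poincar\'e map, boundary estimate or Krein--Rutman theorem. We also shorten the proof of their formula for the large-domain limit.
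\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Principal eigenvalue problem}
Let $\Omega=(l_1,l_2)$ be a bounded interval. This paper concerns the problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
&\partial_t\varphi=c(t)\partial_x\varphi+D(x,t)\mathcal K_\Omega[\varphi]+A(x,t)\varphi-\lambda\varphi,&&(x,t)\in\Omega\times\R,\\
&\varphi(x,t+T)=\varphi(x,t),&&(x,t)\in\Omega\times\R,\\
&\varphi(l_2,t)=0,&&t\in\R,
\end{aligned}
\right.
\end{equation}
where $\varphi$ takes values in $\R^m$, $D=\operatorname{diag}(d_i)$, $A=(a_{ij})$, and
\[
(\mathcal K_\Omega[\varphi])_i(x,t)=\int_\Omega k_i(x-y,t)\varphi_i(y,t)\,dy-\varphi_i(x,t).
\]
We take $c>0$. The problem with $c<0$ and the boundary condition at $l_1$ is its mirror image.

For $c\equiv0$, existence criteria for a principal eigenvalue were given by Rawal and Shen \cite{RS} and Bao and Shen \cite{BS}, building on B\"urger \cite{Bu}. The autonomous scalar problem with advection was treated by Li, Coville and Wang \cite{LCW} and Coville and Hamel \cite{CH}. Its large-domain limit was studied further by Du, Fang and Ni \cite{DFN} and Tong and Zhou \cite{TZ}. Advective problems without an inflow boundary are considered by Cloez, El Abdouni and Gabriel \cite{CEG} on $\R^d$, by He \cite{He} on the circle, and by Liang, Zhang and Zhang \cite{LZZ} on compact manifolds.

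The two theorems below are due to Wu, Fang, Li and Ni \cite{WFLN}, and we know of no other proof in this generality. To obtain the first, these authors solve a moving-boundary initial value problem in a space of $C^1$ data satisfying a nonlocal compatibility condition. They identify the interior of the positive cone of that space, prove that the Poincar\'e map is strongly positive and power compact in the $C^1$ norm, and apply a theorem of Krein--Rutman type. Their variational formulas rest on upper and lower estimates near $x=l_2$. Our aim is to show that all of these steps can be dispensed with.

\subsection{Notation and assumptions}
Put $\mathbb S=\{1,\dots,m\}$, $\ell=l_2-l_1$, $Q=\Omega\times\R$ and $Q_T=\Omega\times(0,T]$. For vectors, $|u|=\sum_i|u_i|$, inequalities are componentwise, and $u\gg0$ means that every component is positive. A function is of class $C^{1,0}$ if it and its $x$-derivative are jointly continuous. All coefficients are $T$-periodic in $t$ and satisfy the hypotheses of \cite{WFLN}:
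\begin{itemize}
\item[(H1)] $c\in C(\R)$ and $c\ge c_0>0$.
\item[(H2)] $d_i\in C^{1,0}(\overline Q)$ and $d_i>0$ on $\overline Q$.
\item[(H3)] $k_i\in C(\R^2)$, $k_i\ge0$, $k_i(0,t)>0$ and $\int_\R k_i(z,t)\,dz=1$ for all $t$.
\item[(H4)] $a_{ij}\in C^{1,0}(\overline Q)$, $A$ is cooperative ($a_{ij}\ge0$ for $i\ne j$), and for some $x_0\in\Omega$ all the matrices $A(x_0,t)$ are irreducible.
\end{itemize}
Let $E$ be the space of continuous functions $\overline Q\to\R^m$ that are $T$-periodic in $t$, with the supremum norm. Define
\begin{gather*}
\cL u=-\partial_tu+c\,\partial_xu+D\mathcal K_\Omega[u]+Au,\\
\cD=\{u\in E\cap C^1(Q):u\gg0\text{ in }Q\},\qquad \cD_0=\{u\in\cD:u(l_2,\cdot)=0\}.
\end{gather*}
We call $\lambda\in\R$ a \emph{principal eigenvalue} if \eqref{P} has a solution $\varphi\in C^1(\overline Q)$ that is \emph{strongly positive}, that is, $\varphi\gg0$ on $[l_1,l_2)\times\R$.

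\subsection{Main results}

\subsubsection{\textbf{The principal eigenvalue}}

\begin{theorem}[{\cite[Theorem 1.1]{WFLN}}]\label{main}
Assume {\rm(H1)--(H4)}.
\begin{itemize}
\item[(i)] Problem \eqref{P} has exactly one principal eigenvalue $\lambda_1$. Its strongly positive eigenfunction is unique up to a positive factor.
\item[(ii)] With the inner extrema taken over $(x,t)\in Q_T$ and $i\in\mathbb S$,
\[
\lambda_1=\inf_{u\in\cD_0}\sup\frac{(\cL u)_i}{u_i}
=\sup_{u\in\cD_0}\inf\frac{(\cL u)_i}{u_i}
=\inf_{u\in\cD}\sup\frac{(\cL u)_i}{u_i}.
\]
\end{itemize}
\end{theorem}

Let $N$ be the integral part of $\cL$. Integration along characteristics turns \eqref{P} into an equation $\varphi=R_\lambda N\varphi$ in $E$. The proof then rests on three observations.
\begin{enumerate}
\item For each $u\ge0$ of mass one, exactly one $\lambda$ gives $R_\lambda Nu$ mass one. This defines a map to which Schauder's theorem applies (Lemma~\ref{fixed}).
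\item A continuous kernel is a smooth kernel plus a small one, so a Neumann series shows that the fixed point is $C^1$ (Lemma~\ref{regular}).
\item Test functions may vanish on the boundary, but their images under $N$ do not. We therefore maximize $(Nu)_i/(Nv)_i$ instead of $u_i/v_i$ (Lemma~\ref{compare}).
\end{enumerate}

The ingredients have a long history. Inverting the local part of the operator is the usual device in \cite{Bu,RS,BS}, and a similar reduction is used for periodic renewal equations in \cite[Appendix]{CGL}. Fixed points on a slice of a cone and comparison with an extremal multiple are classical \cite{KR}, and the splitting of a kernel goes back to E.~Schmidt. As in \cite{WFLN}, compactness is ultimately due to the bounded time that a characteristic spends in $\Omega$. Lemma~\ref{strong} is a version of \cite[Lemmas 2.7 and 2.8]{WFLN}, proved here by the same propagation of zeros.

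Apart from the Arzel\`a--Ascoli theorem and basic facts on linear ODEs, the proof of Theorem~\ref{main} quotes only Schauder's theorem \cite[Corollary 11.2]{GT}: \emph{a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is relatively compact.}

\subsubsection{\textbf{The large-domain limit}}
When $D$ and $A$ depend only on $t$, write $\lambda_1(l)$ for the principal eigenvalue on $(-l,l)$. Set
\[
m_i(\nu,t)=\int_\R k_i(z,t)e^{-\nu z}\,dz,\qquad
B_\nu(t)=A(t)+\nu c(t)I+D(t)\operatorname{diag}\bigl(m_i(\nu,t)-1\bigr).
\]
Let $\mathcal E$ be the set of $\nu\in\R$ for which every $m_i(\nu,\cdot)$ lies in $L^1(0,T)$; it contains $0$. For $\nu\in\mathcal E$, let $e^{T\Lambda(\nu)}$ be the spectral radius of the monodromy matrix of $z'=B_\nu(t)z$. For other $\nu$, put $\Lambda(\nu)=+\infty$.

\begin{theorem}[{\cite[Theorem 1.2]{WFLN}}]\label{limit}
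Assume {\rm(H1)--(H4)}, with $D$ and $A$ independent of $x$. Then $\Lambda$ attains its minimum at exactly one point $\nu_*\in\mathcal E$, and $\lim_{l\to\infty}\lambda_1(l)=\Lambda(\nu_*)\in\R$.
\end{theorem}

Here we keep three ideas from \cite[Section 3.3]{WFLN}: truncated kernels, convexity through geometric means (compare \cite{Ki}), and a test function with slowly varying exponent (compare \cite{Ev}). The saving comes from taking a Gaussian profile and subtracting a small constant. The test function is then negative near both endpoints, so no boundary analysis is needed.

The further results of \cite{WFLN}, on the Poincar\'e map and on nonlinear systems, are not treated here.

\smallskip
\noindent\textbf{Organization of the paper.}
Section~2 inverts the transport operator and proves the comparison lemma. Theorem~\ref{main} is proved in Sections~3.1 and~3.2, and Theorem~\ref{limit} in Section~3.3.

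\section{Preliminaries}

From now on (H1)--(H4) are in force. Write $\lambda-\cL=\cT_\lambda-N$, where
\[
\cT_\lambda=\partial_t-c\,\partial_x+\lambda-(A-D),\qquad
(Nu)_i(x,t)=d_i(x,t)\int_\Omega k_i(x-y,t)u_i(y,t)\,dy.
\]
Since $k_i(\cdot,t)$ is positive near $0$, for $u\in E$ we have
\begin{equation}\label{Npos}
u\gg0\text{ in }Q\quad\Longrightarrow\quad Nu\gg0\text{ on }\overline Q.
\end{equation}
Let $E^1=E\cap C^{1,0}(\overline Q)$, a Banach space with the norm $\|u\|_\infty+\|\partial_xu\|_\infty$.

\subsection{Integration along characteristics}
The function $\alpha(t)=\int_0^tc(s)\,ds$ is a $C^1$ diffeomorphism of $\R$. The characteristic through $(x,t)\in\overline Q$, and the time at which it passes $l_2$, are
\[
X(s)=x+\alpha(t)-\alpha(s),\qquad \tau=\tau(x,t)=\alpha^{-1}\bigl(x+\alpha(t)-l_2\bigr).
\]
Thus $X(s)\in\Omega$ for $\tau<s<t$, and
\begin{equation}\label{time}
(l_2-x)/\|c\|_\infty\le t-\tau\le\ell/c_0.
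\end{equation}
For $\tau\le s\le t$, let $\Psi(x,t,s)$ be the evolution matrix, from time $s$ to time $t$, of the system $z'(r)=(A-D)(X(r),r)z(r)$. This system is cooperative, so $\Psi$ has nonnegative entries and a positive diagonal. By \eqref{time}, the matrices $\Psi$, $\Psi^{-1}$ and $\partial_x\Psi$ are bounded. For $\lambda\in\R$ and $f\in E$, define
\[
(R_\lambda f)(x,t)=\int_\tau^te^{-\lambda(t-s)}\Psi(x,t,s)f(X(s),s)\,ds.
\]

\begin{lemma}\label{transport}
Let $\lambda\in\R$.
\begin{itemize}
\item[(i)] $R_\lambda$ is a bounded operator on $E$ and on $E^1$. If $f\in E^1$, then $u=R_\lambda f$ belongs to $C^1(\overline Q)$ and satisfies $\cT_\lambda u=f$ and $u(l_2,\cdot)=0$.
\item[(ii)] If $w\in E\cap C^1(Q)$ and $\cT_\lambda w\ge0$ in $Q$, then
\begin{equation}\label{mono}
w(x,t)\ge e^{-\lambda(t-s)}\Psi(x,t,s)\,w(X(s),s)\qquad\text{for }(x,t)\in\overline Q,\ \tau\le s\le t.
\end{equation}
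\end{itemize}
\end{lemma}

\begin{proof}
(i) Boundedness on $E$ follows from \eqref{time} and the periodicity of the coefficients. Let $f\in E^1$, and extend $A$, $D$ and $f$ affinely in $x$ to $C^{1,0}$ functions on $\R^2$. In the variables $\xi=x+\alpha(t)$ and $t$, the equation $\cT_\lambda u=f$ is a linear ODE in $t$ whose coefficients are $C^1$ in the parameter $\xi$. By variation of constants, $R_\lambda f$ is the solution that vanishes at time $\alpha^{-1}(\xi-l_2)$. It is therefore $C^1$ in $(\xi,t)$, and hence in $(x,t)$. Boundedness on $E^1$ follows from
\[
\partial_xR_\lambda f=\int_\tau^te^{-\lambda(t-s)}\bigl[(\partial_x\Psi)f+\Psi\,\partial_xf\bigr]\,ds-\frac{e^{-\lambda(t-\tau)}}{c(\tau)}\Psi(x,t,\tau)f(l_2,\tau).
\]

(ii) The right side of \eqref{mono} is continuous in $s\in[\tau,t]$ and equals $w(x,t)$ at $s=t$. Its derivative on $(\tau,t)$ is $e^{-\lambda(t-s)}\Psi(x,t,s)(\cT_\lambda w)(X(s),s)\ge0$.
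\end{proof}

\subsection{Maximum and comparison principles}

\begin{lemma}[Strong maximum principle]\label{strong}
Let $w\in E\cap C^1(Q)$ satisfy $w\ge0$ and $\cL w\le\lambda w$ in $Q$. Then either $w\equiv0$ or $w$ is strongly positive.
\end{lemma}

\begin{proof}
At a zero $(x,t)\in Q$ of $w_i$, the gradient of $w_i$ vanishes, so
\begin{equation}\label{zero}
(Nw)_i+\sum_{j\ne i}a_{ij}w_j\le0\quad\text{at }(x,t).
\end{equation}
All these terms are nonnegative, hence zero. In particular, $w_i(\cdot,t)$ vanishes near $x$. Its zero set is thus open and closed in $\Omega$, and $w_i(\cdot,t)\equiv0$.

Now let $w_i(x,t)=0$ with $l_1\le x<l_2$. Since $\cT_\lambda w\ge Nw\ge0$, inequality \eqref{mono} gives $w_i(X(s),s)=0$ for $\tau<s<t$. By the previous paragraph and continuity, $w_i=0$ on $\overline\Omega\times[\tau,t]$. Repeat the argument from the point $(l_1,\tau)$, and so on. By \eqref{time}, each repetition goes back in time by at least $\ell/\|c\|_\infty$, so $w_i\equiv0$ by periodicity.

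Let $J=\{i:w_i\equiv0\}$. We have shown that $w_j>0$ on $[l_1,l_2)\times\R$ for $j\notin J$. Then \eqref{zero} gives $a_{ij}\equiv0$ for $i\in J$ and $j\notin J$. By (H4), $J=\mathbb S$ or $J=\varnothing$.
\end{proof}

\begin{lemma}[Comparison]\label{compare}
Let $u\in\cD_0$ and $v\in\cD$ satisfy $\cL u\ge\lambda u$ and $\cL v\le\mu v$ in $Q$. Then $\lambda\le\mu$. If $\lambda=\mu$, then $u$ is a positive multiple of $v$.
\end{lemma}

\begin{proof}
Suppose that $\lambda\ge\mu$. By \eqref{Npos}, the maximum
\[
\theta=\max_{i\in\mathbb S}\max_{\overline Q_T}\frac{(Nu)_i}{(Nv)_i}
\]
exists and is positive. Put $w=\theta v-u$. Then $Nw\ge0$, and some component of $Nw$ has a zero in $\overline Q$. Also $\cL w\le\lambda w$, so $\cT_\lambda w\ge Nw\ge0$. As $w(l_2,\cdot)\ge0$, taking $s=\tau$ in \eqref{mono} gives $w\ge0$. By \eqref{Npos}, $w$ is not strongly positive, so $w\equiv0$ by Lemma~\ref{strong}. Hence $u=\theta v$ and $\lambda u\le\cL u\le\mu u$, which forces $\lambda=\mu$.
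\end{proof}

\section{Principal spectral theory}

\subsection{Existence and uniqueness}
Set $K_\lambda=R_\lambda N$ and $\|u\|_1=\int_{Q_T}|u|\,dx\,dt$. The operator $K_\lambda$ preserves nonnegativity.

\begin{lemma}\label{fixed}
There exist $\lambda\in\R$ and $\varphi\in E$ with $\varphi\ge0$, $\|\varphi\|_1=1$ and $K_\lambda\varphi=\varphi$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{u\in E:u\ge0,\ \|u\|_1=1\}$. Since $|\cdot|$ is additive on nonnegative vectors, this closed set is convex.

\textbf{Step 1. Choice of $\lambda$.}
Let $u\in\Sigma$. By the same additivity and the bounds on $\Psi^{\pm1}$, the mass $\|K_\lambda u\|_1$ is comparable, with constants independent of $u$ and $\lambda$, to
\begin{align*}
I_\lambda&=\int_{Q_T}\int_\tau^te^{-\lambda(t-s)}|Nu(X(s),s)|\,ds\,dx\,dt\\
&=\int_{Q_T}|Nu(y,s)|\int_0^{\sigma(y,s)}e^{-\lambda a}\,da\,dy\,ds.
\end{align*}
Here $\sigma(y,s)=\alpha^{-1}(\alpha(s)+y-l_1)-s$ is the time that the characteristic through $(y,s)$ needs to reach $l_1$. The second line follows by putting $a=t-s$, substituting $(y,s)=(X(t-a),t-a)$ for $(x,t)$, which has Jacobian one, and using periodicity.

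For $\lambda>0$ we get $I_\lambda\le\lambda^{-1}\|Nu\|_1\le\lambda^{-1}\max_i\|d_i\|_\infty$. Since $e^{\lambda a}\ge\lambda a$, we also get
\[
I_{-\lambda}\ge\frac\lambda2\sum_i\int_{Q_T}u_i(z,s)\Bigl[\int_\Omega\sigma(y,s)^2d_i(y,s)k_i(y-z,s)\,dy\Bigr]dz\,ds.
\]
The bracket is continuous and positive for $(z,s)\in\overline Q_T$, so it has a positive minimum. Hence there is $L>0$ such that
\[
\|K_Lu\|_1<1<\|K_{-L}u\|_1\qquad\text{for all }u\in\Sigma.
\]
Now $\|K_\lambda u\|_1$ is the integral of $e^{-\lambda(t-s)}$ against a nonzero nonnegative density on $\{\tau<s<t\}$. It is thus continuous and strictly decreasing in $\lambda$, and it equals $1$ at exactly one point $\lambda_u\in[-L,L]$. Define $F:\Sigma\to\Sigma$ by $F(u)=K_{\lambda_u}u$.

\textbf{Step 2. The fixed point.}
We have
\begin{gather*}
(K_\lambda u)(x,t)=\int_{\tau(x,t)}^t\int_\Omega G(\lambda,x,t,y,s)\,u(y,s)\,dy\,ds,\\
G=e^{-\lambda(t-s)}\Psi(x,t,s)\operatorname{diag}\bigl(d_i(X(s),s)\,k_i(X(s)-y,s)\bigr).
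\end{gather*}
For $|\lambda|\le L$, the kernel $G$ is bounded and uniformly continuous, because its domain is compact modulo the period. By \eqref{time}, the interval $[\tau,t]$ meets a bounded number of periods. So there is $M$ with $\|F(u)\|_\infty\le M$ for all $u\in\Sigma$. The closed convex set $\Sigma_M=\{u\in\Sigma:\|u\|_\infty\le M\}$ therefore contains $F(\Sigma)$; in particular, it is nonempty and invariant under $F$.

By the uniform continuity of $G$ and $\tau$, the set $F(\Sigma_M)$ is equicontinuous, hence relatively compact in $E$. Moreover, $(\lambda,u)\mapsto K_\lambda u$ is continuous. If $u_n\to u$ in $\Sigma$, every limit point $\lambda$ of $(\lambda_{u_n})$ thus satisfies $\|K_\lambda u\|_1=1$ and equals $\lambda_u$. So $F$ is continuous, and Schauder's theorem gives a fixed point $\varphi\in\Sigma_M$.
\end{proof}

\begin{lemma}\label{regular}
If $\varphi\in E$ and $K_\lambda\varphi=\varphi$, then $\varphi\in C^1(\overline Q)$ and $\varphi$ solves \eqref{P}.
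\end{lemma}

\begin{proof}
For continuous $T$-periodic kernels $g=(g_i)$ on $[-\ell,\ell]\times\R$, let $N_g$ be the operator $N$ with $g_i$ in place of $k_i$. If $u\in E^1$, the substitution $z=x-y$ gives
\begin{align*}
\partial_x\int_\Omega g_i(x-y,t)u_i(y,t)\,dy={}&\int_\Omega g_i(x-y,t)\,\partial_yu_i(y,t)\,dy\\
&+g_i(x-l_1,t)u_i(l_1,t)-g_i(x-l_2,t)u_i(l_2,t).
\end{align*}
So $N_g$ has norm at most $C\|g\|_\infty$ both on $E$ and on $E^1$.

Let $h$ be a mollification of $k=(k_i)$ in the first variable; then $N_h\varphi\in E^1$. By Lemma~\ref{transport}(i), we can take $h$ so close to $k$ that $P=R_\lambda N_{k-h}$ has norm less than one on both spaces. From $\varphi=P\varphi+R_\lambda N_h\varphi$ we obtain
\[
\varphi=\sum_{n\ge0}P^nR_\lambda N_h\varphi\quad\text{in }E.
\]
The series also converges in $E^1$. Hence $\varphi\in E^1$ and $N\varphi\in E^1$. Now apply Lemma~\ref{transport}(i) with $f=N\varphi$.
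\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(i)}]
Lemmas~\ref{fixed} and~\ref{regular} give a nonzero nonnegative solution $\varphi\in C^1(\overline Q)$ of \eqref{P} for some $\lambda=\lambda_1$. It is strongly positive by Lemma~\ref{strong}. Given two principal eigenpairs, apply Lemma~\ref{compare} in both orders. It shows that the eigenvalues agree and that the eigenfunctions differ by a positive factor.
\end{proof}

\subsection{Variational characterizations}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(ii)}]
Lemma~\ref{compare}, with $\varphi$ as one of the two functions, gives
\[
\inf\frac{(\cL u)_i}{u_i}\le\lambda_1\le\sup\frac{(\cL v)_i}{v_i}\qquad\text{for all }u\in\cD_0,\ v\in\cD.
\]
(If the infimum is $-\infty$ or the supremum is $+\infty$, the corresponding inequality is trivial.) Both inequalities become equalities at $\varphi\in\cD_0\subset\cD$, and the three formulas follow.
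\end{proof}

\subsection{Large-domain limit}
Let $D$ and $A$ depend only on $t$. For $n\ge1$, define $B^n_\nu$ and $\Lambda_n(\nu)$ as in the Introduction, with $m_i$ replaced by
\[
m_i^n(\nu,t)=\int_{-n}^nk_i(z,t)e^{-\nu z}\,dz.
\]
A periodic linear system whose matrix is continuous, cooperative and irreducible at all times has a monodromy matrix with positive entries \cite[Chapter 4]{Sm}. By Perron's theorem, the spectral radius of that matrix is an algebraically simple eigenvalue with a positive eigenvector. This yields a $T$-periodic function $p^\nu=p^{n,\nu}\gg0$, normalized by $|p^\nu(0)|=1$, such that
\begin{equation}\label{floquet}
-(p^\nu)'+B^n_\nu p^\nu=\Lambda_n(\nu)p^\nu.
\end{equation}
By simplicity and the implicit function theorem, $\Lambda_n$ and $(\nu,t)\mapsto p^\nu(t)$ are $C^1$.

\begin{lemma}\label{exponent}
We have $\Lambda_n\uparrow\Lambda$ pointwise, and $\Lambda_n(\nu)\to\infty$ as $|\nu|\to\infty$ for each $n$. Moreover, $\Lambda$ has at most one minimizer.
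\end{lemma}

\begin{proof}
If $w\gg0$ is $C^1$ and $T$-periodic, then
\begin{equation}\label{test}
-w'+B_\nu^nw\le bw\quad\Longrightarrow\quad\Lambda_n(\nu)\le b.
\end{equation}
Indeed, at a maximum of $p_i^\nu(t)/w_i(t)$ over $i$ and $t$, we have $(p_i^\nu)'/p_i^\nu=w_i'/w_i$ and $p^\nu_j/p^\nu_i\le w_j/w_i$ for all $j$. Taking $w=p^{n+1,\nu}$ gives $\Lambda_n\le\Lambda_{n+1}$.

If $\nu\in\mathcal E$, then $B_\nu^n\to B_\nu$ in $L^1(0,T)$. The monodromy matrices converge by Gronwall's inequality, so $\Lambda_n(\nu)\to\Lambda(\nu)$. Next, divide row $i$ of \eqref{floquet} by $p_i^\nu$ and integrate:
\[
T\Lambda_n(\nu)\ge\int_0^T\bigl[a_{ii}+\nu c+d_i\,(m_i^n(\nu,t)-1)\bigr]\,dt\qquad(i\in\mathbb S).
\]
By monotone convergence, this gives $\Lambda_n(\nu)\to\infty$ as $n\to\infty$ when $\nu\notin\mathcal E$. It also gives $\Lambda_n(\nu)\to\infty$ as $|\nu|\to\infty$, since $m_i^n$ grows exponentially in $|\nu|$ by (H3).

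Finally, let $\nu_1\ne\nu_2$, $\nu=(\nu_1+\nu_2)/2$, and $w_i=(p_i^{\nu_1}p_i^{\nu_2})^{1/2}$. Then $w_i'/w_i$ equals the mean of the corresponding ratios for $p^{\nu_1}$ and $p^{\nu_2}$, and $w_j/w_i$ is at most the corresponding mean. Each diagonal entry of $\frac12(B^n_{\nu_1}+B^n_{\nu_2})-B^n_\nu$ is at least
\[
\gamma=\min_{i,t}\frac{d_i(t)}2\int_{-1}^1k_i(z,t)\bigl(e^{-\nu_1z/2}-e^{-\nu_2z/2}\bigr)^2dz>0.
\]
So \eqref{test} gives $\Lambda_n(\nu)\le\frac12(\Lambda_n(\nu_1)+\Lambda_n(\nu_2))-\gamma$. Let $n\to\infty$. Since $\Lambda(0)<\infty$, the points $\nu_1$ and $\nu_2$ cannot both minimize $\Lambda$.
\end{proof}

\begin{lemma}\label{lower}
For every $n$, $\liminf_{l\to\infty}\lambda_1(l)\ge\min\Lambda_n$.
\end{lemma}

\begin{proof}
Fix $\mu<\min\Lambda_n$. Let $\cL^n$ be $\cL$ with its integrals replaced by $\int_{-n}^nk_i(z,t)u_i(x-z,t)\,dz$, and let $\mathbf1=(1,\dots,1)$. Choose $C_0>0$ with $(\cL^n-\mu)\mathbf1\le C_0\mathbf1$. Then choose $\rho>0$ with $\Lambda_n(\nu)\ge\mu+C_0+1$ for $|\nu|\ge\rho$. Put
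\[
\varepsilon=3\rho/l,\qquad\delta=e^{-2\rho^2/\varepsilon},\qquad
W(x,t)=e^{-\varepsilon x^2/2}p^{-\varepsilon x}(t),\qquad U=W-\delta\mathbf1.
\]
In what follows, $l$ is large and the constants in $O(\cdot)$ do not depend on $l$, $x$, $z$ or $t$.

\textbf{Step 1. A subsolution.}
Write $\nu=-\varepsilon x$, so that $W=e^{-\nu^2/(2\varepsilon)}p^\nu$. For $|x|\le l$ and $|z|\le n$, we have $|\nu|\le3\rho$ and
\[
\frac{\partial_xW_i}{W_i}=\nu+O(\varepsilon),\qquad
\frac{W_i(x-z,t)}{W_i(x,t)}=e^{-\nu z-\varepsilon z^2/2}\,\frac{p_i^{\nu+\varepsilon z}(t)}{p_i^\nu(t)}=e^{-\nu z}+O(\varepsilon).
\]
Hence \eqref{floquet} gives
\begin{equation}\label{sub}
\frac{(\cL^nU-\mu U)_i}{W_i}\ge\Lambda_n(\nu)-\mu-C_0\frac{\delta}{W_i}-O(\varepsilon)\qquad\text{for }|x|\le l.
\end{equation}
The right side is positive wherever $U_i>0$. For $|\nu|\ge\rho$, this follows from $\delta/W_i<1$ and the choice of $\rho$. For $|\nu|\le\rho$, it follows from $\delta/W_i=O(e^{-3\rho^2/(2\varepsilon)})$, which also shows that $U(0,t)\gg0$. For $l\le|x|\le l+n$, we have $W=O(e^{-9\rho^2/(2\varepsilon)})$, so every component of $U$ is negative there.

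\textbf{Step 2. Comparison at an interior point.}
Let $\varphi$ be the principal eigenfunction on $\Omega=(-l,l)$, extended by zero. By Step 1, the ratios $U_i/\varphi_i$ attain a positive maximum $\theta$ over $\mathbb S\times Q$. Then $U\le\theta\varphi$ on $[-l-n,l+n]\times\R$. For the maximizing index and point, $U_i$ and $\theta\varphi_i$ have the same positive value and the same gradient. At that point, \eqref{sub} and cooperativity give
\[
\mu U_i<(\cL^nU)_i\le\theta(\cL\varphi)_i=\lambda_1(l)\,U_i.
\]
Thus $\lambda_1(l)>\mu$ for all large $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
For $n\ge2l$ and $\nu\in\R$, the function $v=e^{\nu x}p^{n,\nu}(t)$ lies in $\cD$ and satisfies $\cL v\le\Lambda_n(\nu)v$ on $(-l,l)\times\R$. By Theorem~\ref{main}(ii), $\lambda_1(l)\le\Lambda_n(\nu)\le\Lambda(\nu)$.

Let $\underline\lambda=\liminf_{l\to\infty}\lambda_1(l)\le\Lambda(0)<\infty$. By Lemmas~\ref{exponent} and~\ref{lower}, the sets $\{\nu:\Lambda_n(\nu)\le\underline\lambda\}$ are nonempty, compact and decreasing in $n$. A common point $\nu_*$ satisfies
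\[
\Lambda(\nu_*)\le\underline\lambda\le\limsup_{l\to\infty}\lambda_1(l)\le\inf\Lambda.
\]
So all these numbers are equal and finite, and $\nu_*\in\mathcal E$. By Lemma~\ref{exponent}, $\nu_*$ is the only minimizer.
\end{proof}

\end{document}
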